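# A HADAMARD THEOREM FOR BRANCHED HEXAGONAL CIRCLE PACKINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify the hexagonal circle packings of exponential type with a prescribed branch set, finite or infinite, whose exponent of convergence is less than 1. Up to similarity there is exactly one such packing for each Doyle spiral. For a finite branch set no growth assumption is needed. This extends Dubejko's theory of discrete polynomials and the recent solution of Doyle's conjecture by Hua and Zhou.

## 1 Introduction

In [D2] Dubejko constructed discrete complex polynomials. These are packings of the infinite hexagonal triangulation with bounded valence and a prescribed finite branch set. They are unique up to similarity [D2, D3], and they are the comparison packings on which his approximation theorem [D4] rests. The part of the exponential functions is played by the Doyle spirals [BDS], in which the logarithm of the radius is affine on the lattice. Doyle's conjecture [St, Open Question 14.9] says that there are no other unbranched packings. After a partial result [HZ1], it was recently proved by Hua and Zhou [HZ2, HZ3].

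Here we ask what the other discrete entire functions are. The classical model is Hadamard's theorem. If $F$ has exponential type and its critical points have exponent of convergence less than 1, then $F'=Ce^{az}\Pi(z)$, where $\Pi$ is the canonical product over the critical points. Every $a\in\mathbf C$ occurs. We prove the same statement for circle packings, with a Doyle spiral in place of $e^{az}$. When the branch set is finite we obtain all packings, without any assumption on growth or valence. The main result is Theorem 4.1. We know of no earlier classification, with nonempty branch set, outside the class of bounded valence.

The main tool is Theorem 3.1, a scale-invariant form of the Hexagonal Packing Lemma of [RS] which does not assume univalence. Its proof uses the level paths of Hua and Zhou. Lemma 3.2 is their path estimate [HZ3, Section 3], adapted to paths that start at different vertices and run in either direction. Their local theorem controls a single flower, whereas we need control on a fixed fraction of the domain. This comes from a propagation argument and a barrier. An interior estimate for the different problem of vertex scaling appears in [V]. Branch points are then handled by an iteration over scales, of the kind familiar from elliptic equations with measure data.

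Section 2 contains the terminology and the background results.

## 2 Circle Packing Overview

Let $\omega=e^{i\pi/3}$ and $\mathcal D=\{\omega^k\}$. Let $\mathbb H$ be the equilateral triangulation with vertices $\mathbf Z+\mathbf Z\omega$. Write $\|\cdot\|$ for the norm whose unit ball $Q$ is the hexagon with vertices $\mathcal D$. The subcomplex $Q_R(x)$ is the ball of radius $R$ about $x$, and $Q_R=Q_R(0)$. Radii are rounded to integers. The cycle $\partial Q_R(x)$ is a *contour*, and a horizontal lattice line is a *row*. We write $\nabla$ for differences along edges.

Given radii $r_i=e^{u(i)}$, each face $f=ijk$ becomes a euclidean triangle with sides $r_i+r_j$, etc. Its inradius $\rho_f$ satisfies $\rho_f^2=r_ir_jr_k/(r_i+r_j+r_k)$, and its angles satisfy

$$\tan\frac{\theta_i^f}2=\frac{\rho_f}{r_i},\quad \sin^{-2}\frac{\theta_i^f}2=\Big(1+\frac{r_i}{r_j}\Big)\Big(1+\frac{r_i}{r_k}\Big),\quad \theta_i^f\le2\sqrt{\frac{r_j}{r_i}},\quad \frac{\partial\theta_i^f}{\partial u(j)}=\frac{\rho_f}{r_i+r_j}.\tag{2.1}$$

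Let $\Theta_u(i)$ be the angle sum at $i$. We call $u$ a *solution with branch set* $\mathfrak B$ if $\Theta_u=4\pi$ on $\mathfrak B$ and $\Theta_u=2\pi$ at all other interior vertices. Since $\Theta_u<6\pi$, circle packings for $\mathbb H$ up to similarity correspond to solutions up to additive constants [St]. Affine functions are unbranched solutions. They give the Doyle spirals, among which we count the regular packing.

**Definition 2.1** ([D1, D4]). *A set $\mathfrak B$ of vertices is a branch structure if every simple closed edge-path enclosing $k$ points of $\mathfrak B$ has at least $2k+3$ edges.*

**Theorem 2.2** ([D1]; see [D4, Theorem 2.3]). *Let $\mathfrak B$ be a set of interior vertices of $Q_R$, and prescribe arbitrary values on $\partial Q_R$. A solution with these boundary values and branch set $\mathfrak B$ exists if and only if $\mathfrak B$ is a branch structure. It is then unique.*

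To compare two functions $u,u'$, put $w=u-u'$. Average $\rho_f/(r_i+r_j)$ over the segment from $u'$ to $u$, and sum over the faces containing $ij$. Call the result $\kappa_{ij}$, and define the *current* of the pair $(u,u')$ by $J_{ij}=\kappa_{ij}(w(j)-w(i))$. Put $\mu(t)=\min(t,t^2)$.

**Fact 2.3.**

(1) *We have $0<\kappa_{ij}\le1$, $|J_{ij}|\le2\pi$ and $\sum_jJ_{ij}=\Theta_u(i)-\Theta_{u'}(i)$. Hence $w$ obeys the maximum principle where $\Theta_u\ge\Theta_{u'}$. For finitely supported $y$ vanishing on the boundary,*
$$\sum_eJ_e\nabla_ey=\sum_iy(i)\big(\Theta_{u'}(i)-\Theta_u(i)\big).$$

(2) *Let $y=\chi(w)$, with $\chi$ nondecreasing and 1-Lipschitz. Then $J_e\nabla_ey\ge0$ on all edges. If $|\nabla u|\le M$ or $|\nabla u'|\le M$ on a face $f$, then*
$$\sum_{e\subset f}J_e\nabla_ey\ge c(M)\,\mu(\operatorname{osc}_fy).$$

Part (1) follows by integrating (2.1) and using $\rho_f^2\le r_ir_j$, as in [HZ2, Section 3.1]. For (2), the gradient is at most $M+1$ on a fraction $1/(1+\operatorname{osc}_fw)$ of the segment. Thus $\kappa_e\ge c/(1+\operatorname{osc}_fw)$, and we apply this to the edge joining the extreme values of $w$.

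We will often combine (2) with the following consequence of Cauchy–Schwarz. For sums over the faces of a hexagon of radius $R$,

$$\sum\operatorname{osc}_fy\le E+CR\sqrt E,\qquad\text{where } E=\sum\mu(\operatorname{osc}_fy).\tag{2.2}$$

Next we recall the *conjugate function* $\psi$ of [HZ2]. It is defined on the midpoints $[i,j]$ of edges. Its increment across the corner at $i$ of a counterclockwise face $f=ijk$ is
$$\psi([i,k])-\psi([i,j])=\theta_i^f-\pi/3.$$
It is single-valued except around branch vertices. For $d\in\mathcal D$ put
$$h_d(i)=u(i+d)-u(i),\qquad h_d(f)=\log(\rho_{f+d}/\rho_f),\qquad H_d(x)=\psi(x+d)-\psi(x),$$
the last being used only away from $\mathfrak B$.

Given a vertex $A$, let $B=A+1$, $P=A+\omega$, $L=A+\omega^2$ and $T=P+1$. Consider the faces $U=ABP$, $V=APL$ and $W=BTP$. Adding increments gives

$$\begin{aligned}H_1([A,L])&=\theta_P^U-\theta_A^V,&H_1([A,P])&=\theta_P^U-\theta_B^W,\\ H_1([A-1,A])&=\pi-\Sigma_A,&H_\omega([A,B])&=\theta_P^W-\theta_B^U,\end{aligned}\tag{2.3}$$

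where $\Sigma_A$ is the sum of the three angles at $A$ above its row. In particular $|H_d|<\pi$.

**Fact 2.4** (cf. [HZ2, Lemma 2.2]). *If $u,u'$ are solutions with the same branch set, then $\psi-\psi'$ is single-valued and obeys the maximum and minimum principles.*

Indeed, put $w(f)=\log(\rho_f/\rho'_f)$. By (2.1), the increment of $\psi-\psi'$ across a corner is a positive multiple of $w(f)-w(i)$. The four signed differences at a midpoint cancel, so $\psi-\psi'$ is harmonic for positive conductances.

For $u=\langle p,x\rangle$ we have $\psi=H^p+O(1)$ with $H^p$ linear, and $H^0=0$. The map $p\mapsto H^p$ is injective, because a periodic $\psi-\psi'$ is constant by Fact 2.4. If $u(1)=t=-u(\omega)$, then (2.3) gives $H^p(1)=H^p(\omega)$, and this value tends to $\pi$ as $t\to\infty$. Hence

$$H^{p_*}(1)=H^{p_*}(\omega)=\pi/2\quad\text{for some }p_*.\tag{2.4}$$

Finally we record two standard estimates; see [De].

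**Fact 2.5.** *Let $h$ be harmonic in $Q_s$ for positive conductances $\kappa_e\le1$.*

(1) $\sum_{e\subset Q_{3s/4}}\kappa_e(\nabla_eh)^2\le C\max_{Q_s}h^2$.

(2) *If $\kappa_e\ge c>0$, then $\max_{Q_{s/2}}h^2\le Cs^{-2}\sum_{Q_s}h^2$, and $\operatorname{osc}_{Q_\rho}h\le C(\rho/s)^\alpha\operatorname{osc}_{Q_{s/2}}h$ for $\rho\le s/2$. Here $C$ and $\alpha>0$ depend only on $c$.*

By Fact 2.3, part (2) applies to $h_d$ wherever $u$ is unbranched with bounded gradient.

## 3 An Interior Estimate

In this section we prove the following.

**Theorem 3.1.** *For every $M$ there are $K,C,\alpha>0$ with the following property. Let $u$ be an unbranched solution in $Q_N$, $N\ge K$, with $|\nabla u|\le M$ on $Q_2$. Then*
$$|h_d(x)-h_d(0)|\le C\,(\|x\|/N)^\alpha\qquad\text{for } x\in Q_{N/K},\ d\in\mathcal D.$$

We first describe the level paths of [HZ3]. Fix $d$ and a number $\lambda$ which is not a value of $H_d$. The increment of $H_d$ across the corner $(i,f)$ is

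$$\theta_{i+d}^{f+d}-\theta_i^f,\tag{3.1}$$

and it has the sign of $h_d(f)-h_d(i)$. Whenever $H_d$ crosses $\lambda$ at this corner, draw an arrow between $i$ and $f$ towards the larger value of $h_d$. Up-crossings and down-crossings alternate around each vertex and each face, so as many arrows enter as leave.

Suppose that $H_d$ takes values on both sides of $\lambda$ on the edges at a vertex. We then say that the vertex *straddles* $\lambda$. Following arrows from it gives an *ascending $\lambda$-path*, made of *steps* $i\to f\to j$ along which $h_d$ strictly increases. Following them backwards gives a *descending* path. Such a path never repeats a vertex, and it can be continued as long as it avoids the boundary and the branch vertices. All choices are made by a fixed rule.

For $d\in\mathcal D$ define
$$\Delta_R(d)=\min_{\sigma=\pm1}\big|\psi(\sigma Rd)-\psi(0)-\sigma\pi R\big|.$$
Here $\psi$ is evaluated at adjacent midpoints and continued along the segment from $0$. With finitely many branch vertices, this defines $\Delta_R(d)$ up to a bounded error.

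**Lemma 3.2.** *Let $u$ be a solution in $Q_N$, $N\le\infty$, with at most $m$ branch vertices. Let $I\subset[\delta,\pi)$ be an interval of length $\delta$, and let $s\ge1$. Suppose that for almost every $\lambda\in I$ an ascending $\lambda$-path starts in $Q_s$ at a vertex with $h_d\ge-S$, and stays at distance at least $4$ from the branch vertices. Then there are numbers $y_e\ge0$, indexed by steps, such that*
$$\sum_e y_e^2\le C,\qquad \Delta_R(\omega d)\le C\Big(s+\sum_{e\subset Q_R}y_e\Big)\quad(s\le R\le N/2),$$
*where $C=C(\delta,S,m)$. For descending paths starting where $h_d\le S$, the same holds with $\omega^{-1}d$ in place of $\omega d$.*

*Proof.* By rotation take $d=1$. The reflection $x\mapsto-\bar x$ changes the sign of $\psi$. Up to a unit translation it preserves $H_1$ and changes the sign of $h_1$. It also exchanges $\Delta_R(\omega)$ and $\Delta_R(\omega^{-1})$. So it suffices to treat ascending paths.

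Put $g_i=e^{-h_1(i)/2}=\sqrt{r_i/r_{i+1}}$, and let primes denote translation by $1$. For a step $e=(i\to f\to j)$, let $\nu_e$ be the measure of the set of $\lambda\in I$ whose path uses $e$. Such a level is crossed at both corners, and the logarithmic derivative of $2\arctan e^t$ is at most 1. Hence

$$\nu_e\le\min(\theta_i'-\theta_i,\ \theta_j-\theta_j')\le\Big(1-\frac{g_j^2}{g_i^2}\Big)\zeta\le2(g_i-g_j)\frac{\zeta}{g_i},\tag{3.2}$$

where
$$\zeta=\min(\theta_i',\theta_j)\le\min\Big(\pi,\ 2\sqrt{r_i/r_j},\ 2\sqrt{r_{j+1}/r_{i+1}}\Big).$$

The edge $ij$ has one of the forms $AB$, $AL$, $AP$ of (2.3). Set $E_e=1$ in the first two cases and $E_e=\pi-H_\omega([A,B])$ in the third. We claim that $\zeta E_e\le Cg_i$ for every step that is used. Note that $g_i$ is the larger of the two values of $g$ on the edge.

- On $AB$ we have $\zeta\le2g_i$.
- On $AL$ we have $\zeta\le2g_i\sqrt{r_P/r_A}$. The level is crossed at a corner at $A$, so (2.3) gives $\delta\le\theta_P^U+\theta_B^U\le2\sqrt{r_A/r_P}+2g_i$. Thus $\delta\zeta\le(4+2\pi)g_i$.
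- On $AP$ we have $\zeta\le2g_i\sqrt{r_B/r_P}$ and $E_e=\theta_B^W+\theta_T^W+\theta_B^U\le2\sqrt{r_P/r_B}+4g_i$. Thus $\zeta E_e\le(4+4\pi)g_i$.

Put $y_e=\nu_eE_e$. By (3.2) and the claim, $y_e^2\le C\nu_e(g_i-g_j)$. The differences $g_i-g_j$ telescope along each path, so $\sum y_e^2\le C$.

Let $\varphi(v)=\psi([v,v+1])$, where $\psi$ is continued first along the row through $0$ and then parallel to $\omega$. Then $|\nabla\varphi|\le C(m)$, and $\varphi(P)-\varphi(A)=\pi-E_e$ on a step along $AP$. Stop the $\lambda$-path at its first vertex $v=k+l\omega$ on $\partial Q_R$, and let $X(\lambda)$ be the sum of $E_e$ along it. Then
$$|k|\le s+X,\qquad|\varphi(v)-\varphi(0)-\pi l|\le C(s+X).$$
The vertex $v$ is within $2|k|$ of $\sigma R\omega$, where $\sigma$ is the sign of $l$. Therefore $\Delta_R(\omega)\le C(s+X(\lambda))$. Integration over $I$ gives the assertion. $\square$

The second lemma is a strong maximum principle for rescaled limits of $\psi$. Let $\kappa_d$ be the conductance in direction $d$ for the pair $u=u'=\langle p,x\rangle$. Put
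$$\mathcal L_p=\sum_{d\in\{1,\omega,\omega^2\}}\kappa_d\,\partial_d^2=\operatorname{div}(\mathcal A\,\mathrm{grad}).$$
This is an elliptic operator with constant coefficients, and $\mathcal L_0$ is a multiple of the Laplacian.

**Lemma 3.3.** *Let $u_n$ be unbranched solutions in $Q_{R_n}$, $R_n\to\infty$. Suppose that $(\psi_n(R_nx)-\psi_n(0))/R_n\to\Psi(x)$ uniformly on $Q$, and that $\Psi-H^p$ does not change sign on $\partial Q$. Then no polynomial $q$ of degree at most $3$ with $\mathcal L_pq=0$ is positive at $0$ and negative at all zeros of $\Psi-H^p$ on $\partial Q$.*

*Proof.* Suppose that $q$ exists and that $\Psi\ge H^p$ on $\partial Q$. The other case is the same with $-q$ and the maximum principle. Write $R=R_n$ and $\ell=\langle p,x\rangle$.

Let $G$ be a polynomial conjugate to $q$, in the sense that $\operatorname{grad}q=\frac2{\sqrt3}\,i\mathcal A\operatorname{grad}G$. It satisfies $\mathcal L_pG=0$ and has degree at most 3. So $G_R(x)=RG(x/R)$ is exactly harmonic for the conductances $\kappa_d$. Consequently the corner increments, linearized at $\ell$ in the direction $G_R$, integrate to a function $\phi$.

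For an affine perturbation with gradient $\xi$, linearizing (2.3) gives the increment
$$-\kappa_\omega\langle\xi,\omega\rangle-\kappa_{\omega^2}\langle\xi,\omega^2\rangle=\big\langle\tfrac2{\sqrt3}i\mathcal A\xi,1\big\rangle$$
in direction $1$, and similarly in the other directions. Hence we may normalize $\phi$ so that $\phi(Rx)/R\to q(x)$ uniformly on $Q$.

For small $\tau>0$ put $v=\ell+\tau G_R$. Let $v+z$ be the unbranched solution in $Q_R$ with $z=0$ on the boundary. The current of $(v,\ell)$ differs by $O(\tau^2)$ from a divergence-free current. Fact 2.3 for the pair $(v+z,v)$ therefore gives
$$\sum\mu(\operatorname{osc}_fz)\le C\tau^2\sum\operatorname{osc}_fz.$$
By (2.2), $\sum\mu(\operatorname{osc}_fz)\le C\tau^4R^2$.

Let $\psi^*$ and $\psi_\ell$ be the conjugates of $v+z$ and $\ell$. The corner increments of $\psi^*-\psi_\ell-\tau\phi$ are bounded, and the sum of their squares is $O(\tau^4R^2)$. The same bound then holds for the sum of the cubes of their absolute values. Morrey's inequality bounds the oscillation of this function by $C\tau^{4/3}R$. After normalization,
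$$\psi^*(Rx)/R=H^p(x)+\tau q(x)+O(\tau^{4/3})+o(1).$$

For small $\tau$ we have $\Psi-H^p-\tau q\ge c\tau$ on $\partial Q$, while this function equals $-\tau q(0)$ at $0$. Fix such a $\tau$ and take $n$ large. Then $\psi_n-\psi^*$ violates Fact 2.4. $\square$

*Proof of Theorem 3.1.* Call a vertex *tame* if $|h_d|\le M+1$ there for all $d$. By Fact 2.5 it suffices to find $K$ such that, for every $s\ge1$, all vertices of $Q_s$ are tame whenever $u$ is defined in $Q_{Ks}$.

Suppose not. Take counterexamples $u_n$ with radii $s_n$ and with $K_n\to\infty$. We pass to subsequences freely. Let $G_n$ be the component of $0$ among the tame vertices of $Q_{s_n+3}$. Say that an axis $\pm d$ is *quiet* if the oscillations of $H_d$ and of $H_{-d}$, over all edges incident to $G_n$, tend to zero.

*Step 1: at most one of the three axes is quiet.* Otherwise, after a rotation, the axes of $1$ and $\omega$ are quiet.

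Suppose that $Q_1(i_n)\subset G_n$. Then, up to constants, $u_n$ converges on $Q_2(i_n)$. By (3.1), in the limit each face at $i_n$ has the same angles as its translates by $1$ and $\omega$. The angles of a face determine its ratios of radii, so $h_1$ and $h_\omega$ are constant on $Q_1(i_n)$ in the limit. Thus the limit is affine on $Q_1(i_n)$, with some gradient $p$.

By (2.3), $H^p(1)$ and $H^p(\omega)$ are the limits of $H_1$ and $H_\omega$ on edges at $i_n$. These limits do not depend on $i_n$, since the axes are quiet. Hence $p$ does not depend on $i_n$ either. Put $D(i)=\max_d|h_d(i)-\langle p,d\rangle|$. We have shown that

$$Q_1(i_n)\subset G_n\quad\Longrightarrow\quad D(i_n)\to0.\tag{3.3}$$

This applies to $i_n=0$, so $|\langle p,d\rangle|\le M$. Thus vertices with $D\le1$ are tame.

Now let $i\in G_n$ and $d\in\{\pm1,\pm\omega\}$. By (3.1), the six angles at $i+d$ are within $o(1)$ of those at $i$. We also know $h_{-d}(i+d)=-h_d(i)$. The second formula of (2.1) then recovers the other ratios at $i+d$ one after another, and it does so smoothly near the affine values. Hence
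$$D(i+d)\le C_0D(i)+o(1)$$
as long as $D(i)$ is below a fixed threshold.

Fix a small $\varepsilon>0$. Join $0$ to a vertex of $Q_{s_n}$ that is not tame, using steps $\pm1,\pm\omega$ within $Q_{s_n}$. Let $i_n$ be the first vertex on this path with $D\ge\varepsilon$. Every vertex of $Q_1(i_n)$ is within three such steps of the predecessor of $i_n$. Applying the last inequality three times gives $Q_1(i_n)\subset G_n$. This contradicts (3.3).

*Step 2: extremal directions.* Consider an axis that is not quiet. We may assume that $H_d$, for one of its two directions, has oscillation bounded below on the edges incident to $G_n$. Since $G_n$ is connected, almost every intermediate level is straddled by a vertex of $G_n$. Moreover
$$H_{-d}(x+d)=-H_d(x),\qquad h_{-d}(i+d)=-h_d(i).$$
After replacing $d$ by $-d$ if necessary, we obtain an interval $I_n\subset[\delta,\pi)$ of fixed length $\delta$. Almost all of its levels are straddled in $Q_{s_n+4}$ at vertices with $|h_d|\le M+1$. Both parts of Lemma 3.2 therefore apply to $d$.

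By Step 1 we have two such directions, which are not parallel. After a rotation they are $1,\omega$ or $1,\omega^2$. Let $y$ be the sum of the four functions supplied by Lemma 3.2.

Choose $L_n,k_n\to\infty$ with $L_n^{k_n+1}\le K_n/2$, and consider the radii $s_nL_n^j$. In one of the $k_n$ annuli between consecutive radii we have $\sum y_e^2\le C/k_n$. If $R_n$ is its outer radius, Cauchy–Schwarz gives $\sum_{Q_{R_n}}y_e=o(R_n)$. Also $s_n=o(R_n)$.

Let $\Psi$ be a limit as in Lemma 3.3. It is $\pi$-Lipschitz for $\|\cdot\|$. Call $d$ *extremal* if $\Psi(\sigma_dd)=\sigma_d\pi$ for some sign $\sigma_d$. Then either $\omega^{-1},1,\omega,\omega^2$ are all extremal, or $\omega^{-1},\omega,\omega^3$ are.

*Step 3: the contradiction.* The values $\pi$ and $-\pi$ cannot occur at equal or adjacent corners of $Q$. In both cases this forces the signs $\sigma_d$ of the listed directions to agree; in the first case, begin with the pair $\omega^{-1}=-\omega^2$ and $\omega^2$. Let $\sigma$ be the common sign, and put $\Psi^*(x)=\sigma\Psi(\sigma x)$.

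In the second case $\Psi^*=\pi$ at three alternate corners. So $\Psi^*\ge0$ on $\partial Q$, with equality possible only at the cube roots of unity. This contradicts Lemma 3.3 with $p=0$ and $q=1-2\operatorname{Re}(\sigma x)^3$.

In the first case $\Psi^*=\pi$ at $1,\omega,\pm\omega^2$. Compare it with $\Lambda=H^{p_*}$ from (2.4), noting that $\Lambda(\omega^2)=0$. The Lipschitz bound gives the following.

- On $[1,\omega]$ we have $\Psi^*\ge\pi/2=\Lambda$, strictly except at the midpoint.
- At the point of $[\omega^2,\omega]$ at distance $t$ from $\omega^2$, we have $\Psi^*\ge\pi\max(t,1-t)>\pi t/2=\Lambda$.
- At the point of $[\omega^2,-1]$ at distance $t$ from $\omega^2$, we have $\Psi^*\ge\pi(1-t)>-\pi t/2=\Lambda$.
- The two sides at $-\omega^2$ are symmetric to the last two.
- On $[-1,-\omega]$ we have $\Psi^*\ge-\pi/2=\Lambda$, strictly except at the midpoint.

Thus $\sigma(\Psi-\Lambda)\ge0$ on $\partial Q$, with equality possible only at $\pm x_0$, where $x_0=(1+\omega)/2$. Choose a linear complex coordinate $Z$ in which $\mathcal L_{p_*}$ is the Laplacian. Then $q=1-2\operatorname{Re}\,(Z/Z(x_0))^2$ contradicts Lemma 3.3. $\square$

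## 4 The Main Result

Let $\mathfrak B$ be a branch structure for $\mathbb H$, and let $n(R)$ be the number of its points in $Q_R$. Definition 2.1 gives $n(R)=O(R)$, so the exponent of convergence of $\mathfrak B$ is always at most 1. It is less than 1 precisely when

$$n(R)\le R^{1-\gamma}\quad\text{for some }\gamma\in(0,1)\text{ and all large }R.\tag{4.1}$$

A packing has *exponential type* if its radii satisfy $r_x\le Ce^{C\|x\|}$ for some $C$. No lower bound is assumed.

**Theorem 4.1.** *Let $\mathfrak B$ be a branch structure for $\mathbb H$ with exponent of convergence less than $1$.*

(1) *For each $p\in\mathbf R^2$ there is a circle packing $\mathcal P_p$ for $\mathbb H$ with branch set $\mathfrak B$ such that*
$$\log r_x\le\langle p,x\rangle+o(\|x\|).$$
*It is unique up to similarity.*

(2) *Every packing of exponential type with branch set $\mathfrak B$ is similar to $\mathcal P_p$ for exactly one $p$.*

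(3) *If $\mathfrak B$ is finite, every packing with branch set $\mathfrak B$ has exponential type.*

(4) *Two packings of exponential type with branch set $\mathfrak B$ are congruent if their radii agree at the three vertices of one face.*

*Remark* 4.2. The packing $\mathcal P_p$ is asymptotic to the Doyle spiral with gradient $p$, in the sense of (4.2) and Lemma 4.7 below. For $\mathfrak B=\emptyset$ we recover the theorem of Hua and Zhou. For finite $\mathfrak B$, Dubejko's polynomial is quasiregular [D4, Theorem 2.6], so its radii grow at most polynomially. It is therefore $\mathcal P_0$.

*Remark* 4.3. An infinite example is $\mathfrak B=\{1,4,9,\dots\}$. The theorem then gives the discrete counterparts of $\int e^{az}\sin(\pi\sqrt z)/\sqrt z\,dz$.

We need four lemmas. For a solution $u$ in a hexagon, $\tilde u$ denotes the unbranched solution with the same boundary values. The function $z=\tilde u-u$ obeys the minimum principle, so $z\ge0$.

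**Lemma 4.4.** *Let $u$ be a solution with $m$ branch vertices in a hexagon containing $Q_{2\rho}(x)$. Suppose that $|\nabla\tilde u|\le M$ on $Q_{2\rho}(x)$, and put $t=\min_{Q_\rho(x)}z$. There is $C=C(M)$ such that, if $\rho\ge Cm$, then $|z-t|\le Cm$ on some contour $\partial Q_{\rho'}(x)$ with $\rho\le\rho'\le2\rho$.*

*Proof.* We may assume $m\ge1$. Let $T=km$, and let $y$ be $z-t$ truncated to $[-T,T]$. It is constant on the outer boundary. Fact 2.3 gives $\sum\mu(\operatorname{osc}_fy)\le CmT$ over $Q_{2\rho}(x)$. By (2.2),
$$\sum\operatorname{osc}_fy\le C\rho T\big(m/\rho+k^{-1/2}\big).$$

Take $k$ and $\rho/m$ large. Then $y$ has variation less than $T/3$ on some contour $\partial Q_{\rho'}(x)$ with $\rho\le\rho'\le2\rho$. It also has variation less than $T/3$, within $Q_{2\rho}(x)$, on some row meeting $Q_\rho(x)$. By the minimum principle the contour contains a point with $y\le0$. The row contains a point with $y\ge0$, and it meets the contour. Hence $|y|<T$ on the contour. $\square$

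**Lemma 4.5.** *For every $M$ there are $\vartheta\in(0,1/8)$ and $\varepsilon_0,r_0,C>0$ with the following property. Let $u$ be a solution in $Q_r(x_0)$, $r\ge r_0$, with $m\le\varepsilon_0r$ branch vertices. Let $\ell$ be affine with $|\operatorname{grad}\ell|\le M$, and suppose that $|u-\ell|\le\varepsilon r$ on $\partial Q_r(x_0)$, where $\varepsilon\le\varepsilon_0$. Then for each $x\in Q_{r/2}(x_0)$ there are $\rho\in[\vartheta r,2\vartheta r]$ and an affine $\ell'$ such that*
$$|u-\ell'|\le\Big(\frac\varepsilon2+\frac{Cm}r\Big)\rho\quad\text{on }\partial Q_\rho(x),$$
$$|\operatorname{grad}(\ell'-\ell)|\le C\varepsilon,\qquad|\ell'-\ell|\le C(\varepsilon r+m)\quad\text{on }Q_r(x_0).$$

*Proof.* The maximum principle gives $|\tilde u-\ell|\le\varepsilon r$. By Facts 2.3(2) and 2.5(1),
$$\sum\mu\big(\operatorname{osc}_f(\tilde u-\ell)\big)\le C\varepsilon^2r^2\quad\text{over }Q_{3r/4}(x_0).$$
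Let $K$ be the constant of Theorem 3.1 for $M+1$. If $\varepsilon_0$ is small and $r_0$ is large, some vertex $o$ within $r/(100K)$ of $x$ has $|\nabla\tilde u|\le M+1$ on $Q_2(o)$. Theorem 3.1, applied in $Q_{r/4}(o)$, then bounds $\nabla\tilde u$ on $Q_{r/(10K)}(x)$.

Apply Fact 2.5(2) there to the differences of $\tilde u-\ell$. They are $O(\varepsilon)$ near $x$, and their oscillation on $Q_\rho(x)$ is at most $C(\rho/r)^\alpha\varepsilon$. Let $\ell''$ be the affine function agreeing with $\tilde u$ on a face at $x$. For small $\vartheta$ we obtain
$$|\tilde u-\ell''|\le\varepsilon\rho/2\quad\text{on }Q_\rho(x),\qquad\rho\le2\vartheta r.$$
Apply Lemma 4.4 with radius $\vartheta r$, and put $\ell'=\ell''-t$.

It remains to show that $t\le C(\varepsilon r+m)$, which is clear if $m=0$. Otherwise let $T=km$ and $y=\min\big((\ell-\varepsilon r-u)_+,T\big)$. This function vanishes on $\partial Q_r(x_0)$. Fact 2.3 for the pair $(\ell,u)$ gives $\sum\mu(\operatorname{osc}_fy)\le CmT$ over all of $Q_r(x_0)$.

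For $k$ large and $\varepsilon_0$ small, (2.2) yields a row meeting $Q_{\vartheta r}(x)$ on which $y$ has variation less than $T$. On that row $y<T$, so $z\le2\varepsilon r+T$. Hence $t\le2\varepsilon r+T$. $\square$

From now on $\mathfrak B$ satisfies (4.1), and solutions have branch set $\mathfrak B$ in the interior of their domains.

**Lemma 4.6.** *Let $u_N$ be solutions in $Q_N$, for a sequence $N\to\infty$. Suppose that $\max_{\partial Q_N}|u_N-\ell_N|=o(N)$, where the $\ell_N$ are affine with gradients tending to $p$. Then, after adding constants, a subsequence converges to a solution $u$ on $\mathbb H$. Moreover, there are radii $\rho_j\uparrow\infty$ with $\rho_{j+1}/\rho_j$ bounded such that*

$$\begin{aligned}|u-\langle p,x\rangle|&\le C\rho_j^{1-\gamma}&&\text{on }\partial Q_{\rho_j},\\ u-\langle p,x\rangle&\le C(1+\|x\|)^{1-\gamma}&&\text{on }\mathbb H.\end{aligned}\tag{4.2}$$

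*Proof.* Apply Lemma 4.5 repeatedly with centre $0$ and $M=|p|+1$. Start at radius $N$, and stop when the radius first falls below a large constant. The successive radii $r_k$ and errors $\varepsilon_k$ satisfy $\varepsilon_{k+1}\le\varepsilon_k/2+Cr_k^{-\gamma}$. Since the radii decrease geometrically,
$$\sum_{l\le k}\varepsilon_l\le Cr_k^{-\gamma}+o(1)\qquad\text{as }N\to\infty.$$
The gradients of the affine functions stay within $C\sum\varepsilon_l+o(1)$ of $p$. Thus the hypotheses of the lemma persist, provided that the stopping radius and $N$ are large.

Relabel the radii from the inside as $\rho_0<\rho_1<\cdots$. Add a constant to $u_N$ so that the innermost affine function vanishes at $0$. Summing the changes of the affine functions gives
$$|u_N-\langle p,x\rangle|\le C\rho_j^{1-\gamma}+o(1)\rho_j\quad\text{on }\partial Q_{\rho_j}.$$
Along a subsequence, each $\rho_j$ is eventually independent of $N$.

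Compare $u_N$ in $Q_{\rho_j}$ with the solution having zero boundary values, which exists by Theorem 2.2. By the maximum principle, $u_N$ is bounded there uniformly in $N$. A subsequence therefore converges to a solution satisfying the first estimate of (4.2). The second follows from the maximum principle. $\square$

We say that a solution satisfying (4.2) has *slope* $p$. Call $x\in Q_R$ *$R$-regular* if $Q_t(x)$ contains at most $tR^{-\gamma/2}$ branch vertices for every $t\ge1$.

**Lemma 4.7.** *The vertices of $Q_R$ that are not $R$-regular are covered by hexagons whose radii are at least $1$ and have sum $O(R^{1-\gamma/2})$. If $u$ has slope $p$ then, uniformly over $R$-regular $x$ as $R\to\infty$,*
$$u(x)=\langle p,x\rangle+o(R),\qquad h_d=\langle p,d\rangle+o(1)\quad\text{on }Q_1(x).$$

*Proof.* For large $R$, (4.1) shows that regularity can fail only for $t<R$. The Vitali covering lemma then bounds the sum of the radii by $CR^{\gamma/2}n(2R)$.

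Let $x$ be regular. Start from a contour of (4.2) with $2R\le\rho_j\le CR$, and iterate Lemma 4.5 towards $x$ until the radius is bounded. There are $O(\log R)$ steps, and each error is $O(R^{-\gamma/2})$. The last affine function therefore has gradient $p+o(1)$ and value $\langle p,x\rangle+o(R)$ at $x$. The last hexagon contains no branch vertex, so $u$ is within $o(1)$ of this affine function throughout it. $\square$

*Proof of Theorem 4.1.*

**Existence.** Let $u_N$ be the solution in $Q_N$ with boundary values $\langle p,x\rangle$. Lemma 4.6 gives a solution of slope $p$.

**Exponential type implies a slope.** Suppose that $u(0)=0$ and $u\le C(1+\|x\|)$. For large $R$ put $y_k=(u+kR)_+$, $k=1,2$. Let $V$ be the number of vertices of $Q_{2R+1}$ with $y_1>0$.

Choose a cutoff $\eta$ which equals $1$ on $Q_R$, vanishes outside $Q_{2R}$, and has $|\nabla\eta|\le C/R$. Test the current of $(u,0)$ against $\eta y_1$. Since $\Theta_u\ge2\pi$, $|J|\le2\pi$ and $y_1\le CR$, Fact 2.3 gives $\sum_{Q_R}\mu(\operatorname{osc}_fy_1)\le CV$. Hence
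$$\sum_{Q_R}\operatorname{osc}_fy_1\le CV.$$

Every contour about $0$ contains a point with $y_1\ge R$, by the maximum principle. So on each contour of radius between $R/2$ and $R$, either $y_1$ is everywhere positive or its variation is at least $R$. It follows that $V\ge cR^2$.

The same test with $y_2$ and a larger cutoff gives $\sum_{Q_{3R}}\operatorname{osc}_fy_2\le CR^2$. By Chebyshev's inequality there is $M$, independent of $R$, such that at least $cR^2/2$ vertices $o\in Q_{3R}$ satisfy

$$u(o)>-R,\qquad|\nabla u|\le M\quad\text{on }Q_2(o).\tag{4.3}$$

Fix a large $k$, and form $\tilde u$ in $Q_{kR}$. Then $\tilde u\le CkR$, so $z\le C'kR$ on the hexagons $Q_2(o)$ of (4.3). Apply Fact 2.3 to $\min(z,C'kR)$. The sum of $\mu(\operatorname{osc}_fz)$ over these hexagons is at most $Ck\,R\,n(kR)=o(R^2)$. For large $R$, one of them therefore has $|\nabla\tilde u|\le M+1$.

By Theorem 3.1, $\nabla\tilde u$ is bounded on $Q_{2R}$, and $\tilde u$ is within $Ck^{-\alpha}R$ of an affine function there. The gradient of that function is bounded independently of $k$ and $R$. By Lemma 4.4, $u$ is within $Ck^{-\alpha}R+o(R)$ of an affine function with the same gradient, on a contour of radius between $R$ and $2R$. Let $R\to\infty$ and then $k\to\infty$, and apply Lemma 4.6 to the restrictions of $u$. We conclude that $u$ has a slope $p'$.

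If also $u\le\langle p,x\rangle+o(\|x\|)$, the first estimate of (4.2) forces $p'=p$. To finish (1) and (2), it remains to prove that the slope determines the solution.

**Uniqueness.** Let $u$ and $u'$ have slope $p$, and put $w=u-u'$. On the contours of (4.2) for $u'$ we have $w\le C\rho_j^{1-\gamma}$. On those for $u$ we have the corresponding lower bound. By the maximum principle, $\Omega(R)=\operatorname{osc}_{Q_R}w$ is $O(R^{1-\gamma})$.

Suppose that $w$ is not constant. Since $\Omega(R)/R^{1-\gamma/2}\to0$, there is a sequence $R\to\infty$ such that
$$\Omega(R')\le(R'/R)^{1-\gamma/2}\,\Omega(R)\quad\text{for all }R'\ge R.$$
Put $\hat w=(w-w(0))/\Omega(R)$. For each fixed $k$, both $\hat w$ and $\sum\kappa_e(\nabla_e\hat w)^2$ are bounded on $Q_{kR}$, by Fact 2.5(1).

Call a lattice line *good* if all its vertices in $Q_{kR}$ are $kR$-regular. By Lemma 4.7, all but $o(R)$ of the lines meeting $Q_{kR}$ are good. On a good line in direction $d$ we have $\kappa_e=\kappa_d+o(1)$, where the $\kappa_d$ are the coefficients of $\mathcal L_p$.

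Let $x\in Q_{(k-1)R}$ and $0<\varepsilon<1/2$. All but $o(R)$ of the contours $\partial Q_t(x)$, $\varepsilon R\le t\le R$, lie on good lines. By Cauchy–Schwarz and the energy bound, $\hat w$ has variation at most $C(\log1/\varepsilon)^{-1/2}$ on one of them. The maximum principle gives the same bound for its oscillation on $Q_{\varepsilon R}(x)$. Hence a subsequence of $\hat w(Rx)$ converges locally uniformly to a continuous function $g$, with
$$\operatorname{osc}_Qg=1,\qquad|g(x)|\le\max(1,\|x\|)^{1-\gamma/2}.$$

Let $\chi$ be smooth with compact support, and put $\chi_R(x)=\chi(x/R)$. Then
$$\sum_e\kappa_e\,\nabla_e\hat w\,\nabla_e\chi_R=0.$$
We replace $\kappa_e$ by $\kappa_d$ in this sum.

- On the good lines the error is $o(1)$, by the energy bound.
- The other lines contain $o(R^2)$ relevant edges. By Cauchy–Schwarz, they contribute $o(1)$ to the original sum.
- Each of those lines contributes $O(1/R)$ to the new sum, by summation by parts, since $\hat w$ is bounded.

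In the limit, $\int g\,\mathcal L_p\chi=0$. Thus $\mathcal L_pg=0$, and $g$ is constant because it grows sublinearly. This contradiction proves (1) and (2).

**Finite branch sets.** We adapt the rotation argument of [HZ3, Section 4]. Let $\mathfrak B\subset Q_{\rho-5}$, and let $u$ be any solution. We will show that every $h_d$ is bounded above, which implies (3).

Suppose that some $h_d$ is not. Choose a face $f$ on which $h_d$ is not constant and has its maximum at a vertex $o$ with $h_d(o)>\max_{Q_{\rho+2}}h_d$. Then $h_d(f)<h_d(o)$, since otherwise no angle of $f$ would decrease under translation by $d$, and one would increase. By (3.1), $o$ straddles an interval of levels, which we may take to be of one sign.

The ascending paths from $o$ never enter $Q_{\rho+2}$. If the levels are positive, Lemma 3.2 applies to $d$. If they are negative, the same paths, translated by $d$, are descending paths for $-d$ at positive levels, and the lemma applies again. Since $\sum y_e^2<\infty$ implies $\sum_{Q_R}y_e=o(R)$, we obtain a direction $d'$ with

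$$\Delta_R(d')=o(R).\tag{4.4}$$

We claim that (4.4) for $d'$ implies (4.4) for $\omega d'$. Let $\lambda_0<\pi$ be a positive upper bound for $H_{d'}$ on the edges incident to $\partial Q_\rho$. By (4.4), $H_{d'}$ takes values arbitrarily close to $\pi$ outside $Q_\rho$. Hence almost all levels in some interval above $\lambda_0$ are straddled by vertices from a finite set outside $Q_\rho$. Their level paths cannot visit $\partial Q_\rho$, so Lemma 3.2 proves the claim. Thus (4.4) holds in all six directions.

Let $u_0$ be the solution of slope $0$, with conjugate $\psi_0$. As $\mathfrak B$ is finite, Lemma 4.7 shows that $\nabla u_0\to0$ at infinity. The function $\phi=\psi-\psi_0$ is single-valued, and $|\phi(x+d)-\phi(x)|\le\pi+o(1)$ at infinity. For each $d$, (4.4) gives a sign $\sigma_d$, depending on $R$, with
$$\phi(\sigma_dRd)=\sigma_d\pi R+o(R).$$

The signs for $d$ and $-d$ must agree. So $\phi=\pm\pi R+o(R)$ at every corner of $Q_R$, and adjacent corners have the same sign $\sigma$. Then $\sigma\phi\ge\pi R/2-o(R)$ on $\partial Q_R$, contrary to Fact 2.4. This proves (3).

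**Three circles.** Let $w=u-u'$ vanish on a face $f$, where $u$ and $u'$ have slopes $p$ and $p'$. If $p=p'$, then $w=0$ by uniqueness. Suppose that $p\ne p'$.

By Lemma 4.7 there is a large contour about $0$ on which $w=\langle p-p',x\rangle+o(R)$, with edge differences $\langle p-p',d\rangle+o(1)$. On it $w$ has one positive arc and one negative arc, separated at each end by at most one zero. By the maximum principle, the sets $\{w>0\}$ and $\{w<0\}$ are each connected in the enclosed hexagon.

We finish with Tutte's argument [T]. Take three disjoint paths from the vertices of $f$ to the contour. Stop each one just before it leaves $\{w=0\}$, or when it reaches the contour. Each endpoint then has neighbours of both signs. The three paths, the two connected sets and a new vertex inside $f$ give a $K_{3,3}$ minor in a planar graph. This is impossible, and (4) follows. $\square$

*Concluding remarks.* 1) The construction is explicit. Pack $Q_N$ with branch set $\mathfrak B$ and with the boundary radii of the Doyle spiral of gradient $p$, and normalize the radius at $0$. By Lemma 4.6 and uniqueness, the whole sequence of radius functions converges to that of $\mathcal P_p$. Thus the finite boundary value problems used in [D4] produce every packing in Theorem 4.1.

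2) Part (3) and Theorem 3.1 depend on the hexagonal combinatorics. On the square grid, Schramm [Sc] constructed an entire locally univalent circle pattern which is not a spiral.

3) Two questions remain open. We do not treat branch sets of exponent exactly 1, where the classical theory also needs further conditions. Nor do we decide whether an infinite branch set of exponent less than 1 can carry packings that are not of exponential type.
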